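\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\epsilon{\varepsilon}
\newcommand{\Lap}{(-\Delta)^{\alpha/2}}
\newcommand{\carre}{\hfill$\Box$\par\addvspace{4mm}}
\newtheorem{theo}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}

\title{Accelerating Fisher--KPP invasions in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $u_t+\Lap u=f(t,x,u)$ in $\R^d$, with a KPP reaction whose growth rate is a random field. Compactly supported data spread exponentially fast, at a rate which is known in homogeneous and periodic media. We determine this rate in two classes of random media. In a time-independent stationary ergodic medium, it is the top of the spectrum of the linearized operator divided by $d+\alpha$. In a medium that fluctuates in space and time with a finite range of dependence, there is in general no single rate. The largest fully invaded ball grows at rate $\gamma/(d+\alpha)$, where $\gamma$ is the quenched Lyapunov exponent. The farthest invaded point moves at rate
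\[
\inf_{\theta>d/(d+\alpha)}\frac{\Lambda(\theta)}{(d+\alpha)\theta-d},
\]
where $\Lambda(\theta)$ is the Lyapunov exponent of the moment of order $\theta$. We also compute the density of the invaded patches between the two radii. The two rates differ for every nonconstant i.i.d.\ space-time checkerboard. Thus the single front which is known to exist for classical diffusion breaks up under long-distance dispersal.
\end{abstract}

\noindent{\it AMS\/}: 35R11, 35K57, 35R60, 35B40, 60K37.

\section{Introduction and main assumptions}

We are concerned with the spreading of the solutions of the Cauchy problem
\begin{equation}\label{eq:1}
\left\{\begin{array}{l}
u_t+\Lap u=f(t,x,u),\quad t>0,\ x\in\R^d,\\
u(0,x)=u_0(x),\quad x\in\R^d,
\end{array}\right.
\end{equation}
when the reaction term is random. Here $d\ge1$ and $0<\alpha<2$, and we put
\[
\beta=d+\alpha .
\]
The equation describes a population whose members make jumps of size $y$ at a rate proportional to $|y|^{-\beta}$, in a habitat whose quality varies from place to place and possibly from season to season.

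The datum $u_0:\R^d\to[0,1]$ is deterministic, continuous, nonzero and compactly supported. The reaction also depends on an element $\omega$ of a probability space $(\Omega,\PP)$, which we do not display. It is jointly measurable, uniformly Lipschitz in $u\in[0,1]$, and vanishes at $u=1$. We impose the KPP condition
\begin{equation}\label{hyp:f}
\mu(t,x)\,g(u)\le f(t,x,u)\le\mu(t,x)\,u,\qquad 0<m\le\mu(t,x)\le M .
\end{equation}
The constants $m,M$ and the function $g$ are deterministic, $g$ is continuous on $[0,1]$ and positive on $(0,1)$, and $g(u)/u\to1$ as $u\to0$. The measurable random field $\mu$ is the growth rate at low density. The model case is $f=\mu(t,x)u(1-u)$. We work with mild solutions, which are unique, take values in $[0,1]$ and obey the comparison principle.

When $\mu$ is constant, the level sets of $u$ lie at distance $e^{\mu t/\beta+o(t)}$ from the origin. This is due to Cabr\'e and Roquejoffre~\cite{CR}. Garnier~\cite{Gar} proved acceleration for convolution operators with slowly decaying kernels. Refinements and variants can be found in~\cite{BGHP,MM,Hu}. When $\mu=\mu(x)$ is periodic, Cabr\'e, Coulon and Roquejoffre~\cite{CCR} showed that there is still a single front, with $\mu$ replaced by the periodic principal eigenvalue of $-\Lap+\mu$. L\'eculier~\cite{Lec} and Souganidis and Tarfulea~\cite{ST} obtained the corresponding singular limits, for more general equations.

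For classical diffusion the theory goes well beyond periodicity. KPP fronts in random media have a deterministic speed~\cite{GF,LS,NX}. Zhang and Zlato\v s~\cite{ZZ} proved that in space-time random media with decaying temporal correlations, the invaded region has a deterministic asymptotic shape. To our knowledge, the corresponding question for~\eqref{eq:1} has remained open. The periodic proofs use a principal eigenfunction which is bounded above and away from zero, and a random medium generally has none.

We answer this question for time-independent ergodic media, and for space-time media with a finite range of dependence. In the first class the answer is the natural extension of the periodic one. In the second class, which is our main concern, the level sets split into a core and a cloud of remote patches, and these spread at different exponential rates.

The method comes from~\cite{Gar}. The lower bound there has three stages: at time $1$ the solution exceeds a multiple of the kernel $J$, the reaction then amplifies this tail on the spot, and a small level is finally raised to any level below $1$. For algebraic kernels, the upper bound there rests on $J*J\le CJ$, which expresses that a long distance is covered in one jump (see also~\cite{FKZ}). We keep this scheme, but the amplification factor becomes a random variable attached to the landing point. One jump reaches exponentially many independent landing points, so the large deviations of this factor enter the result.

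The exponents we use are classical for the parabolic Anderson model and for directed polymers~\cite{CM,CSY,Com}, from which we borrow the superadditivity argument. For linear stochastic heat equations, moment exponents have been used to describe high peaks~\cite{KKX}, and to bound the exponential spreading of moments under fractional diffusion~\cite{CD}.

\section{Main results}\label{sec:results}

For $\lambda\in(0,1)$ we define the invaded set and its inner and outer radii by
\[
E_\lambda(t)=\{x:\ u(t,x)\ge\lambda\},\qquad
r_\lambda(t)=\inf_{x\notin E_\lambda(t)}|x|,\qquad
R_\lambda(t)=\sup_{x\in E_\lambda(t)}|x| .
\]
We write $B_R$ for the ball of radius $R$ centered at $0$, $Q_z=z+[0,1)^d$ for $z\in\Z^d$, and $|A|$ for the Lebesgue measure of $A$. A field has \emph{range of dependence} $\rho$ if its restrictions to any two sets at distance at least $\rho$ are independent. The medium will satisfy one of the following.

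\begin{hyp}[frozen medium]\label{H1}
The field $\mu=\mu(x)$ does not depend on time, and its law is invariant and ergodic under translations by $\Z^d$.
\end{hyp}

\begin{hyp}[fluctuating medium]\label{H2}
The law of $\mu$ is invariant under translations by $\Z^{1+d}$, and $\mu$ has a finite range of dependence $\rho$ in $\R^{1+d}$.
\end{hyp}

A frozen medium has a single spreading rate.

\begin{theo}\label{th:frozen}
Assume Hypothesis~\ref{H1}. The top $\sigma$ of the spectrum of $-\Lap+\mu$ on $L^2(\R^d)$ is almost surely constant. For every $\lambda\in(0,1)$ and $c\in(0,\sigma/\beta)$, almost surely as $t\to\infty$,
\[
\frac{\ln R_\lambda(t)}t\to\frac\sigma\beta,\qquad
\frac1t\ln\int_{\R^d}u(t,x)\,dx\to\frac{d\sigma}\beta,\qquad
\frac{|E_\lambda(t)\cap B_{e^{ct}}|}{|B_{e^{ct}}|}\to1 .
\]
If moreover $\mu$ has a finite range of dependence in $\R^d$, then $t^{-1}\ln r_\lambda(t)\to\sigma/\beta$ almost surely.
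\end{theo}

For fluctuating media we need the linearized equation. Let $p_t$ be the heat kernel of $\Lap$. For a measurable potential $0\le V\le M$, the fundamental solution of $v_t+\Lap v=Vv$ is given by the Feynman--Kac formula
\begin{equation}\label{eq:FK}
G_V(t,x;s,y)=p_{t-s}(x-y)\ \mathbf E\Big[\exp\int_s^tV(r,b_r)\,dr\Big],
\end{equation}
where $b$ is the $\alpha$-stable bridge from $(s,y)$ to $(t,x)$. We write $G=G_\mu$ and $W_n=G(n,0;0,0)$.

\begin{theo}\label{th:density}
Assume Hypothesis~\ref{H2}. The limits
\[
\gamma=\lim_{n\to\infty}\frac{\E\ln W_n}n,\qquad
\Lambda(\theta)=\lim_{n\to\infty}\frac{\ln\E[W_n^\theta]}n\quad(\theta\ge0)
\]
exist. The function $\Lambda$ is convex, $m\theta\le\gamma\theta\le\Lambda(\theta)\le M\theta$, and
\begin{equation}\label{eq:linear}
\Lambda(\theta)=\gamma\theta\quad\hbox{for }0\le\theta\le d/\beta .
\end{equation}
Set
\[
I(q)=\sup_{\theta\ge0}\big(\theta q-\Lambda(\theta)\big),\qquad
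c^*=\inf_{\theta>d/\beta}\frac{\Lambda(\theta)}{\beta\theta-d},
\]
and $A_c(t)=\{x:\ e^{ct}\le|x|\le2e^{ct}\}$. Then for every $\lambda\in(0,1)$ and $c\in(0,c^*)$, almost surely,
\begin{equation}\label{eq:density}
\lim_{t\to\infty}\frac1t\ln\frac{|E_\lambda(t)\cap A_c(t)|}{|A_c(t)|}=-I(\beta c).
\end{equation}
\end{theo}

By~\eqref{eq:linear}, $I(\beta c)$ vanishes for $c\le\gamma/\beta$ and is positive for $c>\gamma/\beta$. Our last result locates the two ends of the level sets.

\begin{theo}\label{th:radii}
Assume Hypothesis~\ref{H2}. For every $\lambda\in(0,1)$, almost surely as $t\to\infty$,
\[
\frac{\ln r_\lambda(t)}t\to\frac\gamma\beta,\qquad
\frac1t\ln\int_{\R^d}u(t,x)\,dx\to\frac{d\gamma}\beta,\qquad
\frac{\ln R_\lambda(t)}t\to c^* .
\]
If $\Lambda(\theta)=\gamma\theta$ for all $\theta\ge0$, then $c^*=\gamma/\beta$. Otherwise $c^*>\gamma/\beta$.
\end{theo}

Thus, for $\gamma/\beta<c<c^*$ and large $t$, the solution is close to $1$ somewhere in the shell $A_c(t)$, and close to $0$ on all but an exponentially small fraction of it.

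\section{Case studies}

We illustrate the theorems with three media.

\paragraph*{A frozen checkerboard.}
Let $\mu=\xi_z$ on $Q_z$, where the $\xi_z\ge m$ are i.i.d.\ with essential supremum $M$. For any $\epsilon>0$ there are almost surely arbitrarily large balls on which $\mu\ge M-\epsilon$. A normalized test function dilated to a ball of radius $L$ has fractional Dirichlet energy $O(L^{-\alpha})$. Hence $\sigma=M$. Both radii grow at rate $M/\beta$, as if the whole habitat were of the best quality.

\paragraph*{A frozen medium with large poor regions.}
Ergodicity alone does not give the last assertion of Theorem~\ref{th:frozen}. Take balls centered at the points of a Poisson process of unit intensity, with i.i.d.\ radii exceeding $r$ with probability $r^{-d}(\ln r)^{-2}$ for $r\ge e$. Put $\mu=m$ on these balls and $\mu=M>m$ elsewhere. The radii have a finite moment of order $d$, so the uncovered set contains arbitrarily large balls, and $\sigma=M$.

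Let $R=2^k$ and $\ell=R(\ln R)^{-3/d}$. The number of balls with center in $B_{3R}\setminus B_{2R}$ and radius larger than $\ell$ is a Poisson variable whose mean is at least of order $k$. Almost surely, for all large $k$, there is therefore such a ball, with center $x_k$. Choose $1<a<M/m$ and $0<\epsilon<\alpha/(aM)$, and put
\[
t_1=(\beta/M-\epsilon)\ln R,\qquad t_2=a\epsilon\ln R .
\]
On $x_k+B_\ell$ we have $u(t_1,\cdot)\le e^{Mt_1}p_{t_1}*u_0\le Ct_1R^{-M\epsilon}$. A stable process started at $x_k$ leaves this ball before time $t_2$ with probability at most $Ct_2\ell^{-\alpha}$. The Feynman--Kac formula gives
\[
u(t_1+t_2,x_k)\le Ct_1e^{mt_2}R^{-M\epsilon}+Ct_2e^{Mt_2}\ell^{-\alpha}\longrightarrow0 .
\]
Since $a>1$, it follows that $\liminf t^{-1}\ln r_\lambda(t)<\sigma/\beta$.

\paragraph*{A space-time checkerboard.}
Let $\mu=\xi_{n,z}$ on $[n,n+1)\times Q_z$, where the $\xi_{n,z}$ are independent copies of a nonconstant variable $\xi\ge m$ with essential supremum $M$. During one time unit, a path spends times $\ell_z$ in the cubes $Q_z$, with $\sum_z\ell_z=1$. Jensen's inequality gives $\prod_z\E e^{\ell_z\xi}\le\E e^\xi$. By~\eqref{eq:FK},
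\[
\gamma\le\Lambda(1)\le\ln\E e^{\xi}<M .
\]
On the other hand, for $0<\epsilon<M$, the event that $\mu\ge M-\epsilon$ on $[0,n)\times B_L$ has probability at least $e^{-Kn}$, with $K=K(\epsilon,L)<\infty$. By~\eqref{eq:spec} below, $\Lambda(\theta)\ge\theta\sigma_L-K$, where $\sigma_L$ is the top of the spectrum for the potential $(M-\epsilon)\mathbf 1_{B_L}$. As $\sigma_L\to M-\epsilon$ when $L\to\infty$, we get $\Lambda(\theta)/\theta\to M$ when $\theta\to\infty$. So $\Lambda$ is not linear, and
\[
c^*>\gamma/\beta
\]
in every dimension and for every $\alpha$, however weak the disorder.

\section{Proofs of the Theorems}

Set $J(x)=(1+|x|)^{-\beta}$, and note that $J(x+y)\ge J(x)J(y)$. The letter $C$ denotes deterministic constants which depend only on the data of the problem. Further dependence is shown by subscripts.

\subsection{Estimates on the linear equation}

The kernel $p_t(x)$ is comparable to $\min(t^{-d/\alpha},t|x|^{-\beta})$, see~\cite{BG}. By~\eqref{eq:FK}, $G_V$ increases with $V$. Changing $V$ during a time interval of length $\ell$ multiplies $G_V$ by a factor between $e^{-M\ell}$ and $e^{M\ell}$. Also,
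\begin{equation}\label{eq:unit}
C^{-1}J(x-y)\le G_V(t,x;s,y)\le CJ(x-y)\quad\hbox{if }1\le t-s\le2 .
\end{equation}
For $t-s>2$ we split off the first or the last time unit by the Chapman--Kolmogorov identity, and apply~\eqref{eq:unit} to it. This gives the Harnack inequality
\begin{equation}\label{eq:harnack}
G_V(t,x';s,y')\ge C^{-1}J(x-x')J(y-y')\,G_V(t,x;s,y)\quad\hbox{if }t-s\ge1 .
\end{equation}
Restricting the Chapman--Kolmogorov integral at time $r$ to $Q_z$ and using~\eqref{eq:harnack}, we get
\begin{equation}\label{eq:chain}
G(t,z;s,y)\ge C^{-1}J(z-z')\,G(t,z;r,z)\,G(r,z';s,y)\quad\hbox{if }t-r\ge1,\ r-s\ge1 .
\end{equation}
Finally, for $t\ge1$, \eqref{hyp:f} and~\eqref{eq:harnack} give $u(t,x)\le\int G(t,x;0,y)u_0(y)\,dy\le CG(t,x;0,0)$. Applying~\eqref{eq:unit} between times $n-1$ and $t$, we obtain for all integers $n\ge1$ and $z\in\Z^d$
\begin{equation}\label{eq:U}
u\le U_{n,z}:=\min\{1,CG(n,z;0,0)\}\quad\hbox{on }[n,n+1]\times Q_z .
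\end{equation}

For integers $a<b$ define
\[
Y_{a,b}(y)=\int G(b,x;a,y)\,dx,\qquad Z_{a,b}(x)=\int G(b,x;a,y)\,dy,
\]
and put $Y_{a,a}=Z_{a,a}=1$. The next inequality takes the place of $J*J\le CJ$.

\begin{lem}\label{lem:jump}
For all integers $n\ge1$ and all $x,y\in\R^d$,
\[
G(n,x;0,y)\le Cn^\beta J(x-y)\sum_{k=0}^{n-1}Y_{0,k}(y)\,Z_{k+1,n}(x).
\]
\end{lem}

\noindent\emph{Proof.}
The left side is the integral of $\prod_{k<n}G(k+1,x_{k+1};k,x_k)$ over $x_1,\dots,x_{n-1}$, with $x_0=y$ and $x_n=x$. Every such chain has a step with $|x_{k+1}-x_k|\ge|x-y|/n$. By~\eqref{eq:unit} the corresponding factor is at most $Cn^\beta J(x-y)$. Integrate the other factors without constraint and sum over $k$.\carre

Write $\|\cdot\|_\theta$ for the (quasi-)norm of $L^\theta(\Omega)$, and $\Gamma(\theta)=\limsup_n n^{-1}\ln\|W_n\|_\theta$. We now show that the growth rate on the diagonal also governs the tail. The argument is in the spirit of the spectral invariance of matrices with polynomial off-diagonal decay~\cite{Jaf}.

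\begin{lem}\label{lem:moment}
Assume either Hypothesis~\ref{H1} and $\theta=\infty$, or Hypothesis~\ref{H2} and $d/\beta<\theta<\infty$. For every $\epsilon>0$, $n\ge1$ and $x\in\R^d$,
\[
\|G(n,x;0,0)\|_\theta\le C_{\theta,\epsilon}\,e^{(\Gamma(\theta)+\epsilon)n}J(x).
\]
\end{lem}

\noindent\emph{Proof.}
Let $N_n=\max\{\|Y_{0,n}(0)\|_\theta,\|Z_{0,n}(0)\|_\theta\}$, so that $1\le N_n\le e^{Mn}$, and let $\Gamma'=\limsup n^{-1}\ln N_n$. By stationarity and~\eqref{eq:harnack}, the norms of $Y_{a,a+n}(x)$ and $Z_{a,a+n}(x)$ are at most $CN_n$ for all $a$ and $x$. We claim that
\[
\|Y_{0,k}(y)Z_{k+1,n}(x)\|_\theta\le CN_kN_{n-k-1}.
\]
This is clear if $\theta=\infty$. Under Hypothesis~\ref{H2}, replace $\mu$ by $0$ before time $k+\rho$ in the second factor. This lowers that factor by a ratio at most $e^{M\rho}$ and makes it independent of the first one, which proves the claim.

Put $\vartheta=\min(\theta,1)$, so that $\|\cdot\|_\theta^\vartheta$ is subadditive. Lemma~\ref{lem:jump} yields
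\begin{equation}\label{eq:boot}
\|G(n,x;0,y)\|_\theta\le C_{\theta,\epsilon}\,e^{(\Gamma'+\epsilon)n}J(x-y).
\end{equation}
It remains to prove that $\Gamma'\le\Gamma(\theta)$. For $R\ge2\sqrt d$, \eqref{eq:harnack} gives
\[
Y_{0,n}(0)\le CR^{d+\beta}W_n+C\sum_{z\in\Z^d,\ |z|>R/2}G(n,z;0,0),
\]
and the same holds for $Z_{0,n}(0)$ with $G(n,0;0,z)$ in the sum. Since $\nu=\beta-d/\vartheta$ is positive, \eqref{eq:boot} implies
\[
N_n\le C_\theta R^{d+\beta}\|W_n\|_\theta+C_{\theta,\epsilon}R^{-\nu}e^{(\Gamma'+\epsilon)n}.
\]
Taking $R=e^{\delta n}$, we find $\Gamma'\le\max\{\Gamma(\theta)+(d+\beta)\delta,\ \Gamma'+\epsilon-\nu\delta\}$. If $\epsilon<\nu\delta$, the second term is smaller than $\Gamma'$, so $\Gamma'\le\Gamma(\theta)+(d+\beta)\delta$. Let $\delta\to0$.\carre

\subsection{Amplification of the tail}

All our lower bounds on $u$ come from the following lemma. Under Hypothesis~\ref{H1}, read $\rho=0$ in its statement and proof.

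\begin{lem}\label{lem:seed}
For every large enough integer $T$ there are $L>0$ and random variables $X_{j,z}\ge0$, indexed by $j\ge0$ and $z\in\Z^d$, with the following properties. We write $S_n(z)=\sum_{j<n}X_{j,z}$.
\begin{itemize}
\item[(i)] $X_{j,z}$ is a fixed bounded function of the restriction of $\mu(jT+1+\cdot,z+\cdot)$ to $[\rho,T]\times B_L$. With $C$ independent of $T$,
\[
\big|X_{j,z}-\ln G(jT+T+1,z;jT+1,z)\big|\le C .
\]
\item[(ii)] Let $\lambda\in(0,1)$, $c>0$ and $q>\beta c$. Fix $\delta\in(0,1)$ with $q(1-\delta)>\beta c$, and put $n(t)=\lfloor((1-\delta)t-1)/T\rfloor$. Call $z$ \emph{$t$-good} if $S_{n(t)}(z)\ge qTn(t)$. There are deterministic $\kappa\in(0,c)$ and $t_0$ such that, if $t\ge t_0$, $|z|\le3e^{ct}$ and $z$ is $t$-good, then
\[
u(t',x)\ge\lambda\quad\hbox{for all }t'\ge t\hbox{ and }|x-z|\le e^{\kappa t}.
\]
\item[(iii)] Suppose in addition that, for some integer $N$, some $p>0$ and all large $t$, the events $\{z$ is $t$-good$\}$, $z\in N\Z^d$, are independent and have probability at least $p$. Then $\liminf t^{-1}\ln r_\lambda(t)\ge c$ almost surely.
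\end{itemize}
\end{lem}

\noindent\emph{Proof.} The first three steps follow the three stages of~\cite{Gar}.

\paragraph*{\underline{Step 1:} The tail at time $1$}
Since $f\ge0$, we have $u(1,\cdot)\ge p_1*u_0\ge C^{-1}J$.

\paragraph*{\underline{Step 2:} Growth at low density}
Choose $\eta\in(0,e^{-MT})$ such that $g(v)\ge(1-1/(MT))v$ on $[0,\eta e^{MT}]$. Fix $z$, and put $s=jT+1$ and $a_j=\inf_{Q_z}u(s,\cdot)$. Let $w\le u$ solve the equation in~\eqref{eq:1} for $t>s$, with
\[
w(s,\cdot)=\min(a_j,\eta)\mathbf 1_{Q_z}.
\]
Up to time $s+T$ we have $w\le\eta e^{MT}$, hence $f(t,x,w)\ge(\mu-1/T)w$. By~\eqref{eq:harnack}, for $x\in Q_z$,
\begin{align*}
w(s+T,x)&\ge e^{-1}\min(a_j,\eta)\int_{Q_z}G(s+T,x;s,y)\,dy\\
&\ge C_0^{-1}\min(a_j,\eta)\,G(s+T,z;s,z),
\end{align*}
where $C_0$ does not depend on $T$. We define
\[
X_{j,z}=\ln\big(C_0^{-1}G_V(s+T,z;s,z)\big),\qquad V=\mu\,\mathbf 1_{[s+\rho,s+T]\times(z+B_L)} .
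\]
Here $L$ is so large that the bridge from $(0,0)$ to $(T,0)$ leaves $B_L$ with probability at most $e^{-MT}/2$. By~\eqref{eq:FK}, the cut-off in space then lowers the kernel by at most $p_T(0)/2$, that is, by at most half. Therefore
\[
\tfrac12e^{-M\rho}G\le G_V\le G\quad\hbox{at }(s+T,z;s,z),
\]
which proves (i). As $G\ge e^{mT}p_T(0)$ at this point, $X_{j,z}\ge0$ when $T$ is large.

We have shown that $a_{j+1}\ge e^{X_{j,z}}\min(a_j,\eta)$. By Step~1 and induction,
\begin{equation}\label{eq:seed}
u(nT+1,\cdot)\ge\min\big\{\eta,\ C^{-1}J(z)e^{S_n(z)}\big\}\quad\hbox{on }Q_z .
\end{equation}

\paragraph*{\underline{Step 3:} From the level $\eta$ to the level $\lambda$}
We use the following result of~\cite{CR}. If $w_t+\Lap w=bw(1-w)$ with $b>0$, and $w(0,\cdot)$ is continuous, nonzero, compactly supported and $[0,1]$-valued, then $w\to1$ uniformly in $|x|\le e^{\kappa_1t}$ for any $\kappa_1<b/\beta$.

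Pick $\lambda'\in(\lambda,1)$ and $b>0$ with $mg(v)\ge bv(1-v/\lambda')$ on $[0,1]$. Comparing $u/\lambda'$ with such a $w$, we find $\kappa_1,\tau>0$ with this property: if $u(s,\cdot)\ge\eta$ on $Q_z$, then $u(t',x)\ge\lambda$ whenever $t'\ge s+\tau$ and $|x-z|\le e^{\kappa_1(t'-s)}$.

Now let $z$ be $t$-good, with $|z|\le3e^{ct}$. Since $q(1-\delta)>\beta c$, the minimum in~\eqref{eq:seed} with $n=n(t)$ equals $\eta$ for large $t$. The time $s=n(t)T+1$ satisfies $t-s\ge\delta t$. This proves (ii), with $\kappa=\min(\kappa_1\delta,c/2)$.

\paragraph*{\underline{Step 4:} Proof of (iii)}
For large integer $t$, any ball of radius $e^{\kappa t}/2$ contains at least $e^{\kappa t/2}$ points of $N\Z^d$. Consider the balls of this radius centered in $\Z^d\cap B_{2e^{ct}}$. The probability that one of them contains no $t$-good point is at most
\[
Ce^{dct}(1-p)^{\exp(\kappa t/2)},
\]
which is summable. Almost surely, for all large integers $t$, every point of $B_{e^{ct}}$ is thus within $e^{\kappa t}$ of a $t$-good point. By (ii), $r_\lambda(t')\ge e^{ct}$ for all $t'\ge t$.\carre

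\subsection{Proof of Theorem~\ref{th:frozen}}

Let $0\le V(x)\le M$, let $H=-\Lap+V$, and let $\sigma(V)$ be the top of its spectrum. Then
\begin{equation}\label{eq:spec}
G_V(n,0;0,0)\le Ce^{\sigma(V)n}\quad(n\ge2),\qquad
\lim_{n\to\infty}\frac1n\ln G_V(n,0;0,0)=\sigma(V).
\end{equation}
Indeed, the two extreme unit-time kernels are bounded in $L^2$ by~\eqref{eq:unit}, and $\|e^{(n-2)H}\|=e^{(n-2)\sigma(V)}$. Conversely, for $\varphi\in C_c^\infty$ of unit norm, the spectral theorem, Jensen's inequality and~\eqref{eq:harnack} give
\[
e^{n\langle\varphi,H\varphi\rangle}\le\langle\varphi,e^{nH}\varphi\rangle\le C_\varphi\,G_V(n,0;0,0),
\]
and $\sigma(V)$ is the supremum of $\langle\varphi,H\varphi\rangle$ over such $\varphi$. The variable $\sigma(\mu)$ is invariant under translations, so it equals a constant $\sigma\in[m,M]$ almost surely.

By~\eqref{eq:spec}, $\Gamma(\infty)\le\sigma$. Lemma~\ref{lem:moment} and~\eqref{eq:U} show that almost surely
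\[
u(t,x)\le\min\big\{1,\ C_\epsilon e^{(\sigma+\epsilon)t}J(x)\big\}\quad\hbox{for }t\ge1,\ x\in\R^d .
\]
This gives the upper bounds on $R_\lambda$, on $r_\lambda$ and on $\int u$.

Let $\beta c<q<\sigma$. By~\eqref{eq:spec} and Lemma~\ref{lem:seed}(i), we can fix $T$ with $\PP(X_{0,0}\ge qT)>0$. Here $X_{j,z}$ does not depend on $j$. For large $t$ the $t$-good points therefore form a fixed set $F=\{z:X_{0,z}\ge qT\}$, which is stationary, ergodic and almost surely nonempty. By the ergodic theorem, the lattice points within distance $K$ of $F$ have density $\PP(\mathrm{dist}(0,F)\le K)$, and this tends to $1$ as $K\to\infty$. By Lemma~\ref{lem:seed}(ii), for fixed $K$ and large $t$, the set $E_\lambda(t)$ contains the cubes $Q_z$ of all such points with $|z|\le2e^{ct}$.

Hence the invaded fraction of $B_{e^{ct}}$ tends to $1$. Letting $c\uparrow\sigma/\beta$ gives the lower bounds on $R_\lambda$ and on $\int u$. If the range of dependence is finite, Lemma~\ref{lem:seed}(iii) applies with $N$ large, and gives the lower bound on $r_\lambda$.\carre

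\subsection{Proof of Theorem~\ref{th:density}}

Given $T$ as in Lemma~\ref{lem:seed}, we fix an integer $N\ge2L+\rho$. By Hypothesis~\ref{H2}, the variables $X_{j,z}$ with $j\ge0$ and $z\in N\Z^d$ are i.i.d.

\paragraph*{\underline{Step 1:} The Lyapunov exponents}
By~\eqref{eq:chain}, $W_{n+k}\ge C^{-1}G(n+k,0;n,0)\,W_n$. Replacing $\mu$ by $0$ during $[n,n+\rho]$ makes the two factors independent, at the cost of a constant. Thus $\E\ln W_n-C$ and $\ln\|W_n\|_\theta-C$ are superadditive, and the limits $\gamma$ and $\Lambda(\theta)$ exist.

The bounds on them follow from $e^{mn}\le W_n/p_n(0)\le e^{Mn}$ and Jensen's inequality. The function $\Lambda$ is convex, and the bounds make it continuous on $[0,\infty)$, with $\Lambda(0)=0$. Hence $\Lambda(\theta)/\theta$ increases to a limit $q_\infty\in[\gamma,M]$. The function $I$ is convex and nondecreasing. It is finite and continuous on $(-\infty,q_\infty)$, and infinite on $(q_\infty,\infty)$. From the definition of $c^*$,
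\begin{equation}\label{eq:cstar}
\gamma\le\beta c^*\le q_\infty .
\end{equation}

\paragraph*{\underline{Step 2:} The probability of fast local growth}
Let $q<q_\infty$ and $\epsilon>0$. We claim that, for each sufficiently large $T$,
\begin{equation}\label{eq:cramer}
\PP\big(S_n(0)\ge qTn\big)\ge e^{-(I(q)+\epsilon)Tn}\quad\hbox{for all large }n .
\end{equation}
Put $\Lambda_T(\theta)=T^{-1}\ln\E e^{\theta X_{0,0}}$. Cram\'er's theorem~\cite[Section 2.2]{DZ} states that
\[
\lim_{n\to\infty}\frac1{Tn}\ln\PP\big(S_n(0)\ge qTn\big)=-\sup_{\theta\ge0}\big(\theta q-\Lambda_T(\theta)\big).
\]
By Lemma~\ref{lem:seed}(i), $\Lambda_T\to\Lambda$ pointwise. The convergence is locally uniform, because $\Lambda_T$ is nondecreasing and $\Lambda$ is continuous.

Choose $\theta_0>0$ with $\Lambda(\theta_0)>q\theta_0$. For large $T$ we also have $\Lambda_T(\theta_0)>q\theta_0$. By convexity, the suprema for $\Lambda_T$ and for $\Lambda$ can then both be restricted to $[0,\theta_0]$. So the first tends to $I(q)$, and the claim follows.

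\paragraph*{\underline{Step 3:} Proof of~\eqref{eq:linear}}
The idea is that a typical path already profits from rare favorable regions, by jumping from one to the next. Let $\ell\ge1$ be an integer and $R\ge1$. For $k\ge0$, let $z_k$ maximize
\[
D_k(z)=G((k+1)\ell,z;k\ell,z)
\]
over $\Z^d\cap B_R$. By~\eqref{eq:chain}, for $k\ge1$,
\[
G((k+1)\ell,z_k;0,0)\ge C^{-1}(1+2R)^{-\beta}D_k(z_k)\,G(k\ell,z_{k-1};0,0).
\]
We iterate this inequality, and use~\eqref{eq:harnack} at the two ends of the chain. Taking logarithms and expectations and letting $k\to\infty$, we get
\begin{equation}\label{eq:hop}
\gamma\ell\ge\E\max_{z\in\Z^d\cap B_R}\ln D_0(z)-\beta\ln(1+2R)-C .
\end{equation}

Let $0<q<q_\infty$ and $\epsilon>0$, and take $T$ large. We apply~\eqref{eq:hop} with
\[
\ell=nT,\qquad R=e^{(I(q)+2\epsilon)nT/d}.
\]
By~\eqref{eq:cramer} and independence, with probability tending to $1$ as $n\to\infty$, some $z\in N\Z^d\cap B_R$ has $S_n(z)\ge qTn$. By~\eqref{eq:chain} and Lemma~\ref{lem:seed}(i),
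\[
\ln G(nT+1,z;1,z)\ge S_n(z)-Cn,
\]
with $C$ independent of $T$. The family on the left, indexed by $z$, has the same law as $\ln D_0$. Moreover $\ln D_0\ge0$ for large $\ell$. Dividing~\eqref{eq:hop} by $nT$ and letting $n\to\infty$, we obtain
\[
\gamma\ge q-\frac CT-\frac\beta d\big(I(q)+2\epsilon\big).
\]
Letting $T\to\infty$ and $\epsilon\to0$ gives
\[
I(q)\ge\frac d\beta(q-\gamma).
\]
This extends to all $q$: it is trivial for $q\le0$ and for $q>q_\infty$, and at $q_\infty$ it follows from the monotonicity of $I$.

If $q$ is a subgradient of $\Lambda$ at $d/\beta$, then $\Lambda(d/\beta)=dq/\beta-I(q)\le d\gamma/\beta$. Since $\Lambda(\theta)/\theta$ is nondecreasing and at least $\gamma$, this proves~\eqref{eq:linear}. In particular,
\begin{equation}\label{eq:I}
I(q)=0\quad\hbox{for }q\le\gamma,\qquad
I(q)=\sup_{\theta>d/\beta}\big(\theta q-\Lambda(\theta)\big)>0\quad\hbox{for }q>\gamma .
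\end{equation}

\paragraph*{\underline{Step 4:} The upper bound in~\eqref{eq:density}, for every $c>0$}
By Lemma~\ref{lem:moment}, for $\theta>d/\beta$,
\begin{equation}\label{eq:mom}
\E\,U_{n,z}^\theta\le C_{\theta,\epsilon}\,e^{(\Lambda(\theta)+\epsilon)n}J(z)^\theta .
\end{equation}
The shells $A_c(t)$ with $n\le t\le n+1$ are covered by at most $C_ce^{dcn}$ cubes $Q_z$, each with $J(z)\le C_ce^{-\beta cn}$. The expected number of these cubes with $U_{n,z}\ge\lambda$ is therefore
\[
O\big(e^{(dc-\theta\beta c+\Lambda(\theta)+\epsilon)n}\big).
\]
By Markov's inequality, the Borel--Cantelli lemma and~\eqref{eq:U}, the upper limit in~\eqref{eq:density} is almost surely at most $\Lambda(\theta)-\theta\beta c$. It is also at most $0$. Optimizing over rational $\theta$ and using~\eqref{eq:I}, we get the bound $-I(\beta c)$.

\paragraph*{\underline{Step 5:} The lower bound in~\eqref{eq:density}}
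Let $0<c<c^*$. We first check that $I(\beta c)<dc$. This is clear if $\beta c\le\gamma$. Otherwise we use~\eqref{eq:I}, noting that for $\theta>d/\beta$
\[
\theta\beta c-\Lambda(\theta)=dc+c(\beta\theta-d)-\Lambda(\theta)\le dc-\Big(1-\frac c{c^*}\Big)\frac{d\gamma}\beta .
\]
Take $\epsilon>0$ with $I(\beta c)+2\epsilon<dc$. By~\eqref{eq:cstar} there is $q\in(\beta c,q_\infty)$ with $I(q)<I(\beta c)+\epsilon$. Fix $T$ such that~\eqref{eq:cramer} holds. Since $Tn(t)\le t$, each $z$ is $t$-good with probability at least $e^{-(I(\beta c)+2\epsilon)t}$ for large $t$.

Let $h>0$ satisfy $e^{ch}\le3/2$. For $t\in h\mathbb N$, let $\mathcal N_t$ be the number of $t$-good points $z\in N\Z^d$ such that
\[
Q_z\subset\{x:\ \tfrac32e^{ct}\le|x|\le2e^{ct}\}.
\]
This variable is binomial, and for large $t$ its mean is at least $C_N^{-1}e^{(dc-I(\beta c)-2\epsilon)t}$, which grows exponentially. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $\mathcal N_t\ge\frac12\E\mathcal N_t$ for all large $t\in h\mathbb N$. By Lemma~\ref{lem:seed}(ii), the corresponding cubes lie in $E_\lambda(t')\cap A_c(t')$ for all $t'\in[t,t+h]$. Letting $\epsilon\to0$ ends the proof.\carre

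\subsection{Proof of Theorem~\ref{th:radii}}

\paragraph*{\underline{Step 1:} The inner radius}
Let $0<\beta c<q<\gamma$. By Lemma~\ref{lem:seed}(i) we can fix $T$ with $\E X_{0,0}>qT$. By the law of large numbers, each point is $t$-good with probability at least $1/2$ for large $t$. Lemma~\ref{lem:seed}(iii) gives $\liminf t^{-1}\ln r_\lambda(t)\ge c$.

If $\beta c>\gamma$, then $I(\beta c)>0$. By Step~4 of the previous proof, $A_c(t)$ is not contained in $E_\lambda(t)$ for large $t$, so $r_\lambda(t)\le2e^{ct}$.

\paragraph*{\underline{Step 2:} The total population}
The lower bound follows from $\int u\ge\lambda|B_{r_\lambda(t)}|$. For $d/\beta<\theta<1$ we have $U_{n,z}\le U_{n,z}^\theta$ and $\sum_zJ(z)^\theta<\infty$, so~\eqref{eq:mom} gives
\[
\E\sum_zU_{n,z}\le C_{\theta,\epsilon}\,e^{(\Lambda(\theta)+\epsilon)n}.
\]
By~\eqref{eq:U} and the Borel--Cantelli lemma, $\limsup t^{-1}\ln\int u\le\Lambda(\theta)$ almost surely. As $\theta\downarrow d/\beta$, the right side tends to $d\gamma/\beta$ by~\eqref{eq:linear}.

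\paragraph*{\underline{Step 3:} The outer radius}
For $0<c<c^*$ the limit in~\eqref{eq:density} is finite, so $R_\lambda(t)\ge e^{ct}$ for large $t$. For $c>c^*$, choose $\theta>d/\beta$ with $\Lambda(\theta)<c(\beta\theta-d)$. By~\eqref{eq:mom},
\[
\sum_{|z|\ge e^{cn}/2}\PP(U_{n,z}\ge\lambda)=O\big(e^{(\Lambda(\theta)+\epsilon-c(\beta\theta-d))n}\big),
\]
which is summable in $n$ for small $\epsilon$. Hence $R_\lambda(t)\le e^{ct}$ for large $t$, almost surely.

\paragraph*{\underline{Step 4:} Comparison of the two rates}
If $\Lambda(\theta)\equiv\gamma\theta$, then $q_\infty=\gamma$, and~\eqref{eq:cstar} gives $c^*=\gamma/\beta$. Otherwise $q_\infty>\gamma$. The continuous function $\Lambda(\theta)/(\beta\theta-d)$ exceeds $\gamma/\beta$ at every point of $(d/\beta,\infty)$. Its limits at the two ends are $+\infty$ and $q_\infty/\beta$. Its infimum is therefore larger than $\gamma/\beta$.\carre

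\section{Discussion}

The formulas have a simple reading. A site at distance $e^{ct}$ receives a density $e^{-\beta ct}$ from the initial population, and is invaded by time $t$ if this density grows at rate $\beta c$. In a fluctuating medium that happens with probability about $e^{-I(\beta c)t}$, and there are about $e^{dct}$ sites to choose from. Patches are present as long as $dc>I(\beta c)$. By~\eqref{eq:linear} they do not increase the exponential growth rate of the total population. They do increase its range, so that the occupied area and the farthest outpost give different measures of the speed of one invasion.

This effect needs both long jumps and fluctuations in time. With classical diffusion, only polynomially many sites are within reach at time $t$, which is too few to meet an exponentially rare history. In a frozen medium a favorable place remains favorable, so nearly optimal growth occurs on a set of positive density. Remote colonies also appear in individual-based models with long-range dispersal~\cite{HF}, where they are caused by the discreteness of the population. Here the density obeys a continuous equation and the randomness comes only from the habitat.

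Several questions remain. We have located the level sets up to factors $e^{o(t)}$, and finer asymptotics would require information on the fluctuations of $\ln W_n$. The proofs use the KPP bound and the positivity of $\mu$. They do not cover general space-time ergodic media. Nor do they cover the operator $J*u-u$ of~\cite{Gar}, whose fundamental solution contains a Dirac mass and does not satisfy~\eqref{eq:unit}. We expect the same formulas for that operator when $J$ decays algebraically and $\mu$ is regular in space.

\end{document}
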